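\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Gaussian and discrete conditional independence]{Gaussian Conditional Independence without a Discrete Counterpart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calg}{\mathcal{G}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pa}{pa}

\begin{document}

\begin{abstract}
For jointly normal random variables, conditional independence is the vanishing of certain subdeterminants of the covariance matrix. Studen\'y asked whether every pattern of conditional independence that arises in this way also arises from discrete random variables. We show that the answer is no, by means of an inference rule on seven variables that holds for all discrete distributions and fails for a regular Gaussian. Using hidden variables, we then show that the discrete and the Gaussian consequences of a list of conditional independence statements can be prescribed separately. In contrast, subdeterminants that vanish on an entire acyclic Gaussian graphical model do have an exact discrete meaning: trek separation computes the largest mutual information attainable in a discrete Bayesian network.
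\end{abstract}

\maketitle

\section{Introduction} \label{sec:Introduction}

A Gaussian graphical model is a family of covariance matrices parametrized by the edges of a graph. The same graph also defines a model for discrete random variables, and the language the two models share is conditional independence. On the Gaussian side this language is determinantal, since each conditional independence statement says that a submatrix of the covariance matrix $\Sigma$ drops rank.

A subdeterminant $\det \Sigma_{A,B}$ can vanish for two reasons. It may vanish on the whole model, which is decided by the trek separation criterion of Sullivant, Talaska, and Draisma \cite{Sullivant2010}. Otherwise it has a nonzero expansion in the parameters, determined explicitly by the same authors in \cite{Draisma2013}, and it vanishes where the signed terms of that expansion balance. In each case there is a basic question about discrete variables.

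The first question, posed in \cite{Sullivant2010}, is what trek separation means for discrete variables. The second, posed by Studen\'y \cite[Chapter 9]{Studeny2005}, is whether for every positive definite $\Sigma$ some discrete random vector satisfies exactly the same conditional independence statements; see also \cite{Boege2022}. Equivalently, is every inference rule for discrete conditional independence valid for regular Gaussians?

For a generic point of an acyclic Gaussian graphical model, such a discrete vector exists \cite{Meek1995}. The conditional independence structures on four variables have been classified in both settings \cite{Lnenicka2007,Matus1999}, but there is no finite list of axioms for Gaussians \cite{Sullivant2009}, and validity of discrete rules is undecidable \cite{Kuhne2022,Li2023}. Moreover, the usual source of discrete rules cannot produce a counterexample. By a theorem of Chan \cite{Chan2003}, every balanced linear inequality for discrete entropies also holds for differential entropies. As far as we know, Studen\'y's question has remained open.

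Our main result answers it in the negative. We prove a rule on seven variables that holds for every discrete distribution and fails for a regular Gaussian. For strictly positive discrete distributions, five variables suffice. We then show that this failure is pervasive: every regular Gaussian vector can be enlarged to one whose conditional independence statements, when imposed on discrete variables, force all the original variables to be independent. More generally, one list of statements can express any prescribed conditional independence model for discrete variables and, on a compact set of covariance matrices, any other for Gaussians. We also answer the first question. The generic rank of $\Sigma_{A,B}$ is exactly the number of symbols of information that $A$ and $B$ can share in the discrete model.

Section \ref{sec:Gaussian} recalls the necessary definitions and presents a five-variable Gaussian. Section \ref{sec:Results} states the results. The new rules come from a maximum principle, which we establish in Section \ref{sec:Maximum}, and the remaining proofs are in Section \ref{sec:Proofs}.

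\section{Gaussian Graphical Models and Conditional Independence} \label{sec:Gaussian}

Let $\xi=(\xi_i)_{i\in N}$ be a random vector indexed by a finite set. We call $\xi$ \emph{discrete} if it takes finitely many values, and \emph{positive} if in addition its support is the product of the supports of its components. We call $\xi$ a \emph{regular Gaussian} if it is jointly normal with positive definite covariance matrix $\Sigma=(\sigma_{ij})$. All Gaussians are taken to have mean zero.

\begin{defn}
A \emph{statement} on $N$ is an expression $\xi_A\ind\xi_B\mid\xi_C$ with $A,B,C\subseteq N$ pairwise disjoint. It is \emph{elementary} if $\#A=\#B=1$. The \emph{conditional independence structure} of $\xi$ is the set of all statements it satisfies. A \emph{rule} is an implication from a set of statements to one statement.
\end{defn}

By the chain rule, every statement is equivalent to a set of elementary ones. A regular Gaussian satisfies $\xi_i\ind\xi_j\mid\xi_C$ if and only if $\det\Sigma_{\{i\}\cup C,\{j\}\cup C}=0$. We write tuples of variables by juxtaposition, so that $YZ$ means $(Y,Z)$. A vector indexed by $N'\supseteq N$ \emph{extends} $\xi$ if its marginal on $N$ has the distribution of $\xi$.

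Let $G$ be a mixed graph on $N$ without directed cycles. Its Gaussian graphical model consists of the matrices
$$
\Sigma=(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1},
$$
where $\Lambda=(\lambda_{ij})$ is supported on the directed edges $i\to j$, and $\Omega=(\omega_{ij})$ is positive definite and supported on the diagonal and the bidirected edges $i\bi j$. For questions about generic rank, each bidirected edge may be replaced by a new common parent of its endpoints \cite{Draisma2013,Sullivant2010}. We therefore define treks for digraphs only.

\begin{defn}
Let $G$ be an acyclic digraph and $A,B\subseteq N$. A \emph{trek} from $A$ to $B$ is a pair $(P_L,P_R)$ of directed paths, possibly without edges, that start at a common vertex, the \emph{top}, and end in $A$ and in $B$, respectively. A set of treks has \emph{no sided intersection} if its left paths are vertex-disjoint and its right paths are vertex-disjoint. A pair $(C_A,C_B)$ of subsets of $N$ \emph{t-separates} $A$ from $B$ if, for every trek from $A$ to $B$, either $P_L$ meets $C_A$ or $P_R$ meets $C_B$.
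\end{defn}

\begin{thm}[\cite{Sullivant2010}] \label{thm:TrekSeparation}
For an acyclic digraph, the following three numbers are equal: the generic rank of $\Sigma_{A,B}$, the largest number of treks from $A$ to $B$ with no sided intersection, and the minimum of $\#C_A+\#C_B$ over all t-separating pairs.
\end{thm}

The next example shows both kinds of vanishing. It will be our first counterexample.

\begin{ex} \label{ex:Five}
Consider the mixed graph on $X,Y,Z,W,V$ with edges
$$
X\bi Y,\quad X\bi Z,\quad Y\bi Z,\quad X\to W,\quad Y\to V,\quad W\bi V,
$$
and the four statements
\begin{equation} \label{eq:Cycle}
W\ind YZ\mid X,\qquad V\ind XZ\mid Y,\qquad V\ind Y\mid W,\qquad W\ind X\mid VZ.
\end{equation}
The first two hold on the whole model, because the error terms of $W$ and $V$ are independent of $XYZ$. The last two hold only for special parameters. For instance, with $\lambda=\lambda_{XW}$ and $\mu=\lambda_{YV}$, the third is the vanishing of
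$$
\det\Sigma_{VW,YW}=\lambda^2\mu(\omega_{XX}\omega_{YY}-\omega_{XY}^2)+\mu\,\omega_{YY}\omega_{WW}-\lambda\,\omega_{XY}\omega_{WV}.
$$
Order the variables as $X,Y,Z,W,V$, and take $\lambda=\mu=1$ and
$$
\Omega=\begin{pmatrix}2&2&6&0&0\\2&4&5&0&0\\6&5&19&0&0\\0&0&0&2&6\\0&0&0&6&23\end{pmatrix},
\quad\text{so that}\quad
\Sigma=\begin{pmatrix}2&2&6&2&2\\2&4&5&2&4\\6&5&19&6&5\\2&2&6&4&8\\2&4&5&8&27\end{pmatrix}.
$$
The leading principal minors of $\Omega$ are $2,4,2,4,20$, so this Gaussian is regular. It satisfies all of \eqref{eq:Cycle}, since
$$
\det\Sigma_{VW,YW}=\begin{vmatrix}4&8\\2&4\end{vmatrix}=0,\qquad
\det\Sigma_{WVZ,XVZ}=\begin{vmatrix}2&8&6\\2&27&5\\6&5&19\end{vmatrix}=0.
$$
Since $\sigma_{WX}=2$, the variables $W$ and $X$ are dependent.
\end{ex}

\section{Results} \label{sec:Results}

We begin with the constraints that hold on an entire model, which carry over to discrete variables. We then turn to those that come from cancellation, treating positive distributions before general ones.

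\subsection{Trek separation for discrete variables}

The \emph{discrete model} of an acyclic digraph $G$ consists of the discrete vectors whose distribution factors as $\prod_i p(\xi_i\mid\xi_{\pa(i)})$, where $\pa(i)$ is the set of parents of $i$. We write $H$ for entropy and $I$ for mutual information.

\begin{thm}[Discrete trek separation] \label{thm:DiscreteTrek}
Let $G$ be an acyclic digraph and let $A,B\subseteq N$. If $(C_A,C_B)$ t-separates $A$ from $B$, then every $\xi$ in the discrete model of $G$ satisfies
$$
I(\xi_A;\xi_B)\le H(\xi_{C_A})+H(\xi_{C_B}).
$$
If every variable is allowed at most $q\ge 2$ values, then the maximum of $I(\xi_A;\xi_B)$ over the discrete model is exactly $k\log q$, where $k$ is the generic rank of $\Sigma_{A,B}$.
\end{thm}

The inequality is a two-sided relative of the entropic bounds derived from e-separation in \cite{Finkelstein2021}. The distributions attaining the maximum come from linear network coding \cite{Jaggi2005}.

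\subsection{Positive distributions}

\begin{thm}[Five-variable rule] \label{thm:Five}
Every positive discrete vector satisfying \eqref{eq:Cycle} satisfies $W\ind X$. Hence no positive discrete vector has the conditional independence structure of the Gaussian in Example \ref{ex:Five}.
\end{thm}

Positivity is needed here: the statements \eqref{eq:Cycle} also hold when $W=X=Z$ and $Y,V$ are constant.

\subsection{General discrete distributions}

To control zero probabilities we introduce two further variables $S,T$ and the statements
\begin{equation} \label{eq:Overlap}
XY\ind Z\mid S,\qquad X\ind Z\mid T,\qquad S\ind T.
\end{equation}

\begin{thm}[Seven-variable rule] \label{thm:Seven}
Every discrete vector satisfying \eqref{eq:Cycle} and \eqref{eq:Overlap} satisfies $W\ind X\mid Y$. There is a regular Gaussian with rational covariance matrix that satisfies \eqref{eq:Cycle} and \eqref{eq:Overlap} but not $W\ind X\mid Y$. Hence its conditional independence structure is not that of any discrete vector.
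\end{thm}

This settles Studen\'y's question. Since each statement is the vanishing of a conditional mutual information, it also shows that Chan's theorem does not extend to conditional information inequalities in the sense of \cite{Kaced2013}.

The next theorem says that, in the presence of hidden variables, the meaning of a list of statements for Gaussians places no restriction on its meaning for discrete variables.

\begin{thm}[Prescribing both models] \label{thm:Universal}
Let $\cald$ and $\calg$ be any two sets of statements on $N$, and let $0<\theta<1$ be rational. One can compute a set $\cala$ of statements on a finite set $N'\supseteq N$ with the following properties.
\begin{enumerate}
\item[(i)] A discrete vector on $N$ extends to a discrete vector satisfying $\cala$ if and only if it satisfies $\cald$.
\item[(ii)] A regular Gaussian on $N$ whose partial correlations all lie in $[-\theta,\theta]$ extends to a regular Gaussian satisfying $\cala$ if and only if it satisfies $\calg$.
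\end{enumerate}
\end{thm}

\begin{cor}[Collapse] \label{cor:Collapse}
Every regular Gaussian on $N$ extends to a regular Gaussian $\xi'$ such that, in every discrete vector satisfying all statements that hold for $\xi'$, the variables indexed by $N$ are mutually independent.
\end{cor}

\begin{cor}[Undecidability] \label{cor:Undecidable}
No algorithm decides whether a given rule holds for all discrete vectors, even when the rule is promised to fail for some regular Gaussian.
\end{cor}

Our proofs use that discrete variables take finitely many values. We do not settle the analogous question for countably infinite state spaces, and we do not claim that the numbers five and seven are the least possible.

\section{A maximum principle for conditional distributions} \label{sec:Maximum}

In this section $(X,Y,Z,W,V)$ is a discrete vector satisfying \eqref{eq:Cycle}. Lower-case letters denote values of positive probability of the corresponding variables, and $u,u'$ denote further such values of $X$. Let $\pi_x$ be the row vector $(p(w\mid x))_w$.

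The statements \eqref{eq:Cycle} imply that the channel from $X$ to $W$ is reproduced by passing its input through one Markov kernel and its output through another. These kernels are
$$
P_z(x,u)=\sum_y p(y\mid x,z)\,p(u\mid y),\qquad
Q_z(w',w)=\sum_v p(v\mid w')\,p(w\mid v,z).
$$
The first is defined when $p(x,z)>0$. In the second, we let $p(\,\cdot\mid v,z)$ be an arbitrary probability vector when $p(v,z)=0$, so that $Q_z$ is a stochastic matrix.

\begin{lemma} \label{lem:Factor}
If $p(x,z)>0$, then $\pi_x=\sum_u P_z(x,u)\,\pi_uQ_z$.
\end{lemma}

\begin{proof}
Each of the following identities follows from the statement beside it:
\begin{align*}
p(w\mid x)&=p(w\mid x,z) && (W\ind Z\mid X),\\
p(w\mid x,z)&=\textstyle\sum_v p(v\mid x,z)\,p(w\mid v,z) && (W\ind X\mid VZ),\\
p(v\mid x,z)&=\textstyle\sum_y p(y\mid x,z)\,p(v\mid y) && (V\ind XZ\mid Y),\\
p(v\mid y)&=\textstyle\sum_{w'} p(w'\mid y)\,p(v\mid w') && (V\ind Y\mid W),\\
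p(w'\mid y)&=\textstyle\sum_u p(u\mid y)\,p(w'\mid u) && (W\ind Y\mid X).
\end{align*}
The arbitrary choices do not affect the second line, because $p(v,z)=0$ implies $p(v\mid x,z)=0$. Substitute each line into the preceding one.
\end{proof}

Following Dobrushin \cite{Dobrushin1956}, we measure the channel by the distances
$$
d(x,x')=\|\pi_x-\pi_{x'}\|_1 .
$$
If $p(x,z)>0$ and $p(x',z)>0$, then Lemma \ref{lem:Factor} gives
$$
\pi_x-\pi_{x'}=\sum_{u,u'}P_z(x,u)P_z(x',u')\,(\pi_u-\pi_{u'})Q_z .
$$
A stochastic matrix does not increase the $\ell^1$-norm of a row vector, and so
\begin{equation} \label{eq:Submean}
d(x,x')\le\sum_{u,u'}P_z(x,u)P_z(x',u')\,d(u,u').
\end{equation}
The weights on the right are nonnegative and sum to one.

\begin{defn}
The \emph{support graph} has the values of $X$ as vertices. Two values $x,u$ are adjacent if there is a $y$ with $p(x,y)>0$ and $p(u,y)>0$.
\end{defn}

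The component containing $X$ is a function of $X$ and also a function of $Y$. It is their common part in the sense of G\'acs and K\"orner \cite{Gacs1973}.

\begin{prop} \label{prop:Maximum}
Suppose, in addition to \eqref{eq:Cycle}, that
\begin{equation} \label{eq:Common}
\begin{gathered}
\text{for all $x,x',y$ with $p(x,y)>0$ there is a $z$}\\
\text{such that $p(x,y,z)>0$ and $p(x',z)>0$.}
\end{gathered}
\end{equation}
Then $\pi_x$ is constant on each component of the support graph. Consequently $W\ind X\mid Y$, and $W\ind X$ if the support graph is connected.
\end{prop}

\begin{proof}
Let $\Delta$ be the maximum of $d(x,x')$ over all pairs that lie in a common component, and suppose that $\Delta>0$. Among the pairs attaining this maximum, choose $(x,x')$ at the smallest distance in the support graph. Then $x\ne x'$. Let $x_1$ be the vertex following $x$ on a shortest path to $x'$, and choose $y$ with $p(x,y)>0$ and $p(x_1,y)>0$. Take $z$ as in \eqref{eq:Common}, and choose $y'$ with $p(x',y',z)>0$. Then
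\begin{align*}
P_z(x,x_1)&\ge p(y\mid x,z)\,p(x_1\mid y)>0,\\
P_z(x',x')&\ge p(y'\mid x',z)\,p(x'\mid y')>0,
\end{align*}
so the pair $(x_1,x')$ has positive weight in \eqref{eq:Submean}.

Every pair $(u,u')$ of positive weight lies in the component of $x$ and $x'$, and therefore has $d(u,u')\le\Delta$. By \eqref{eq:Submean} the weighted average of these numbers is at least $\Delta$, so all of them equal $\Delta$. In particular $d(x_1,x')=\Delta$, which contradicts the choice of $(x,x')$. Hence $\Delta=0$.

For fixed $y$, all $x$ with $p(x,y)>0$ lie in one component. Thus $p(w\mid x,y)=p(w\mid x)$ depends only on $w$ and $y$, which means that $W\ind X\mid Y$. If there is a single component, then $\pi_x$ is constant and $W\ind X$.
\end{proof}

\section{Proofs of the main results} \label{sec:Proofs}

We first derive the two corollaries from Theorem \ref{thm:Universal}.

\begin{proof}[Proof of Corollary \ref{cor:Collapse}]
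Let $\cald$ consist of all statements on $N$, let $\calg$ be empty, and choose $\theta<1$ bounding the absolute partial correlations of the given Gaussian. Take for $\xi'$ the extension provided by (ii), and apply (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Undecidable}]
By \cite{Kuhne2022,Li2023}, it is undecidable whether a finite set of conditional independences implies another for all discrete vectors, where the three index sets of an independence may overlap.

For completeness we include the known reduction to disjoint sets (see \cite{Li2023}). Replace each $\xi_i$ by three variables $\xi_i^1,\xi_i^2,\xi_i^3$. For $a\neq b$, add the hypothesis that $\xi_i^a$ is independent of all remaining variables given $\xi_i^b$. Rewrite each $\xi_A\ind\xi_B\mid\xi_C$ as $\xi_A^1\ind\xi_B^2\mid\xi_C^3$. Under the added hypotheses, a common function of two copies of $\xi_i$ is independent of itself given the third copy, and so is a function of the third. Thus any two copies have the same common part $\tau_i$. The conditional distribution of $\xi_i^a$ given all other variables is a function of each of the other two copies, hence of $\tau_i$. So the rewritten statement holds if and only if $\tau_A\ind\tau_B\mid\tau_C$. Every discrete vector occurs as $\tau$, by taking identical copies. Therefore the new rule is valid if and only if the old one is.

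Now let $\cald\Rightarrow\varphi$ be a rule on $N$. We may assume that both sides of $\varphi$ are nonempty. Compute $\cala$ from $\cald$, $\calg=\emptyset$, and $\theta=1/2$. By (i), the rule $\cala\Rightarrow\varphi$ holds for all discrete vectors if and only if $\cald\Rightarrow\varphi$ does. A generic covariance matrix near the identity violates $\varphi$, so by (ii) the rule $\cala\Rightarrow\varphi$ fails for a regular Gaussian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Five}]
For a positive vector, \eqref{eq:Common} holds and the support graph is complete. Apply Proposition \ref{prop:Maximum}.
\end{proof}

For Theorem \ref{thm:Seven} we need two facts about the statements \eqref{eq:Overlap}. They force \eqref{eq:Common} for discrete variables, and they are compatible with \eqref{eq:Cycle} for Gaussians.

\begin{lemma} \label{lem:Overlap}
Every discrete vector satisfying \eqref{eq:Overlap} satisfies \eqref{eq:Common}.
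\end{lemma}

\begin{proof}
Choose values $s$ of $S$ and $t$ of $T$ with $p(x,y,s)>0$ and $p(x',t)>0$. Since $S\ind T$, we have $p(s,t)>0$, so there is a $z$ with $p(s,t,z)>0$. The other two statements give
$$
p(x,y,s,z)=p(x,y,s)\,p(z\mid s)>0,\qquad p(x',t,z)=p(x',t)\,p(z\mid t)>0.
$$
This proves \eqref{eq:Common}.
\end{proof}

After rescaling, a regular Gaussian pair $(X,W)$ with correlation $\rho\ne0$ has $\Var X=1$ and $W=X+e$, where $e$ is independent of $X$ and has variance $a=(1-\rho^2)/\rho^2$.

\begin{lemma} \label{lem:Gaussian}
Let $(X,W)$ be of this form, and let $0<\delta\le a/(18(a+2))$. Then $(X,W)$ extends to a regular Gaussian $(X,Y,Z,W,V,S,T)$ that satisfies \eqref{eq:Cycle} and \eqref{eq:Overlap} but not $W\ind X\mid Y$. The correlation of $X$ and $Y$ is $(1+\delta^2)^{-1/2}$, and the covariance matrix is rational if $a$ and $\delta$ are.
\end{lemma}

\begin{proof}
Put
$$
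b=1+\tfrac{\delta}{18},\qquad c=a+\delta^2(1+a),\qquad a'=bc-\tfrac{17}{18}\delta^2 .
$$
The bound on $\delta$ says that $\frac{a}{18}-\delta(1+a)\ge\delta$. Since $c>a$, it follows that
$$
aa'-c^2=c\,\delta\left(\tfrac{a}{18}-\delta(1+a)\right)-\tfrac{17}{18}a\delta^2\ge\left(c-\tfrac{17}{18}a\right)\delta^2>0 .
$$
Let $\nu_1,\dots,\nu_5$ be independent standard normal variables, independent of $(X,W)$. Then $e'=(c/a)e+\sqrt{a'-c^2/a}\;\nu_5$ has variance $a'$ and covariance $c$ with $e$. Define
\begin{gather*}
Y=X+\delta\nu_1,\qquad S=\nu_1+\nu_2-X,\qquad Z=S+4\nu_3,\\
T=X+\nu_2-\nu_3+\nu_4,\qquad V=Y+e'.
\end{gather*}
Each of these variables involves a new $\nu_i$ with nonzero coefficient, so the vector is regular. The claims about the correlation and about rationality are immediate.

We check \eqref{eq:Overlap}. The first statement holds because $\nu_3$ is independent of $XYS$. The third holds because $\sigma_{ST}=1-1=0$. The second holds because
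$$
\sigma_{XZ}\sigma_{TT}=(-1)\cdot4=1\cdot(-4)=\sigma_{XT}\sigma_{TZ}.
$$

We check \eqref{eq:Cycle}. The first two statements hold because $(e,e')$ is independent of $XYZ$. The third holds because
$$
\sigma_{VY}\sigma_{WW}=(1+\delta^2)(1+a)=1+c=\sigma_{VW}\sigma_{WY}.
$$
For the fourth, note that $X+Z=\nu_1+\nu_2+4\nu_3$ has variance $18$ and is independent of $X$. Hence $\nu=\nu_1-(X+Z)/18$ is independent of $XZ$ and has variance $17/18$. We obtain
$$
V=bX+\tfrac{\delta}{18}Z+f,\qquad\text{where } f=\delta\nu+e'.
$$
Here $(e,f)$ is independent of $XZ$, and $\Var f=bc$ and $\Cov(e,f)=c$. So $e-f/b$ is independent of $(X,Z,f)$, and therefore of $XZV$. The identity
$$
W=\tfrac1b\left(V-\tfrac{\delta}{18}Z\right)+\left(e-\tfrac1b f\right)
$$
now shows that $W\ind X\mid VZ$.

Finally, $\sigma_{WX}\sigma_{YY}-\sigma_{WY}\sigma_{YX}=\delta^2\ne0$, so $W\ind X\mid Y$ fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Seven}]
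The discrete assertion follows from Lemma \ref{lem:Overlap} and Proposition \ref{prop:Maximum}. For the Gaussian, take $a=2$ and $\delta=1/36$ in Lemma \ref{lem:Gaussian}.
\end{proof}

To reach the conclusion $W\ind X$ we must also force the support graph to be connected. For this we use chain independence, a notion due to Romashchenko and studied in \cite{Makarychev2012}. For $m\ge1$, put $(L_m,R_m)=(X,Y)$, introduce new variables $L_j,R_j$ for $0\le j<m$, and consider the statements
\begin{equation} \label{eq:Chain}
L_0\ind R_0,\qquad L_j\ind R_j\mid L_{j-1},\qquad L_j\ind R_j\mid R_{j-1}\qquad(1\le j\le m).
\end{equation}

\begin{lemma} \label{lem:Chain}
If a discrete vector satisfies \eqref{eq:Chain}, then its support graph is connected. Any regular Gaussian in which $X$ and $Y$ have correlation in $[0,m/(m+3)]$ extends to a regular Gaussian satisfying \eqref{eq:Chain}.
\end{lemma}

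\begin{proof}
In the discrete case, a common function of $L_j$ and $R_j$ is independent of itself given $L_{j-1}$, so it is a function of $L_{j-1}$. Likewise it is a function of $R_{j-1}$. By induction, the component containing $X$ is a common function of the independent variables $L_0$ and $R_0$. It is therefore constant.

In the Gaussian case, suppose that $L_j$ and $R_j$ have been constructed and scaled to variance one, and that their correlation $\rho$ lies in $[0,j/(j+3)]$. The variable $M=\sqrt{\rho}\,(L_j+R_j)/(1+\rho)$ has variance $\mu=2\rho/(1+\rho)$ and has covariance $\sqrt\rho$ with both $L_j$ and $R_j$. Put $\rho'=(j-1)/(j+2)$. Then
$$
2\mu-1\le\frac{2j-3}{2j+3}<\rho'<1,
$$
so $|\rho'-\mu|<1-\mu$. Thus there is a regular Gaussian pair $(\eta,\eta')$, independent of all earlier variables, with variances $1-\mu$ and covariance $\rho'-\mu$. Set $L_{j-1}=M+\eta$ and $R_{j-1}=M+\eta'$. These have variance one and correlation $\rho'$, and the two statements of \eqref{eq:Chain} with index $j$ hold because $\rho=\sqrt\rho\cdot\sqrt\rho$. At $j=1$ we reach $\rho'=0$, so $L_0\ind R_0$.
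\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Universal}]
We may assume that all statements in $\cald$ and $\calg$ are elementary. Put $a_0=(1-\theta^2)/\theta^2$ and $\delta=a_0/(18(a_0+2))$, and choose $m$ with $m/(m+3)\ge(1+\delta^2)^{-1/2}$. For each member of $\cald$ and each member of $\calg$ we introduce a separate set of new variables, and we put into $\cala$ some statements involving only these and $\xi_N$.

First let $\xi_i\ind\xi_j\mid\xi_C$ belong to $\cald$. Take $X=\xi_i$ and $W=\xi_j$, and include the statements \eqref{eq:Cycle}, \eqref{eq:Overlap}, and \eqref{eq:Chain}, with $\xi_C$ added to every conditioning set.

If a discrete vector satisfies these statements, apply Lemmas \ref{lem:Overlap} and \ref{lem:Chain} and Proposition \ref{prop:Maximum} to its conditional distribution given each value of $\xi_C$. This gives $\xi_i\ind\xi_j\mid\xi_C$. Conversely, if a discrete vector on $N$ satisfies $\xi_i\ind\xi_j\mid\xi_C$, let all the new variables be constant. The fourth statement of \eqref{eq:Cycle} becomes the assumed one, and every other statement has a constant on one side.

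Every regular Gaussian as in (ii) extends to satisfy these statements. If the partial correlation of $\xi_i$ and $\xi_j$ given $\xi_C$ is zero, let the new variables be independent standard normals. Otherwise, apply Lemmas \ref{lem:Gaussian} and \ref{lem:Chain} to the residuals of $\xi_i$ and $\xi_j$ after regression on $\xi_C$, using noise independent of $\xi_N$. This is allowed because $a\ge a_0$ and $a/(a+2)$ is increasing. The residuals and the new variables are jointly independent of $\xi_C$. Given $\xi_C$, the variables $\xi_i$ and $\xi_j$ differ from their residuals by constants, so the required statements hold.

Next let $\xi_i\ind\xi_j\mid\xi_C$ belong to $\calg$. Introduce two variables $U,U'$ and include the statements
$$
\xi_i\ind U\mid\xi_C,\qquad \xi_i\ind U'\mid\xi_C,\qquad \xi_i\ind\xi_j\mid\xi_C\,UU'.
$$
For a Gaussian, the first two imply $\xi_i\ind UU'\mid\xi_C$, and then the third implies $\xi_i\ind\xi_j\mid\xi_C$. Conversely, if a Gaussian on $N$ satisfies $\xi_i\ind\xi_j\mid\xi_C$, let $U,U'$ be independent standard normals.

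Every discrete vector extends to satisfy these three statements. Identify the values of $\xi_i$ with a cyclic group, let $U$ be uniform on that group and independent of $\xi_N$, and put $U'=U+\xi_i$. Each of $U$ and $U'$ is independent of $\xi_N$, while together they determine $\xi_i$.

All these extensions can be made simultaneously, with independent noise for different members of $\cald$ and $\calg$. In the Gaussian case, the conditional covariance matrix of the new variables given $\xi_N$ is then block diagonal with positive definite blocks, so the extension is regular. This proves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DiscreteTrek}]
A vector in the discrete model can be written as $\xi_i=f_i(\xi_{\pa(i)},\epsilon_i)$ with independent discrete variables $\epsilon_i$. Let $N_A$ be the set of vertices from which a directed path avoiding $C_A$ leads to $A$, and define $N_B$ in the same way from $C_B$ and $B$. A vertex of $N_A\cap N_B$ would be the top of a trek violating t-separation, so $N_A\cap N_B=\emptyset$.

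The set $N_A\cup C_A$ contains $A$ and contains every parent of a vertex in $N_A$. By induction along a topological order, $\xi_A$ is a function of $(\epsilon_{N_A},\xi_{C_A})$, and similarly for $B$. Adjoining a variable to one argument of a mutual information increases it by at most the entropy of that variable. Hence
\begin{align*}
I(\xi_A;\xi_B)&\le I(\epsilon_{N_A},\xi_{C_A}\,;\,\epsilon_{N_B},\xi_{C_B})\\
&\le I(\epsilon_{N_A};\epsilon_{N_B})+H(\xi_{C_A})+H(\xi_{C_B}),
\end{align*}
and $I(\epsilon_{N_A};\epsilon_{N_B})=0$. Together with Theorem \ref{thm:TrekSeparation}, this also gives the upper bound $k\log q$.

To attain the bound we may assume that $q$ is prime, since the general case follows by taking independent products. We use the multicast construction of \cite{Jaggi2005} with two receivers. Choose $k$ treks from $A$ to $B$ with no sided intersection. For each top $t$ let $\epsilon_t$ be uniform on $\mathbb{F}_q$, independently of the others, and label both paths starting at $t$ with $\epsilon_t$. We define each $\xi_i$ as a linear form in the $\epsilon_t$, proceeding in topological order. Throughout, the $k$ left labels will be a basis of the space of linear forms, and so will the $k$ right labels.

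If $i$ lies on no path, put $\xi_i=0$. If it lies on exactly one, let $\xi_i$ be the label of that path. Otherwise $i$ lies on one left path, with label $\ell$, and on one right path, with label $r$. Let $E_L$ and $E_R$ be the hyperplanes spanned by the other left labels and by the other right labels. Since $\ell\notin E_L$ and $r\notin E_R$, one of $\ell$, $r$, and $\ell+r$ lies outside $E_L\cup E_R$. Let $\xi_i$ be such a form, and make it the new label of both paths.

When $i$ is processed, the label of a path through $i$ is the variable at the preceding vertex of that path, or is $\epsilon_i$ if $i$ is its top. So $\xi$ belongs to the discrete model. At the end, each of $\xi_A$ and $\xi_B$ contains a basis and thus determines all the $\epsilon_t$. Therefore $I(\xi_A;\xi_B)\ge k\log q$.
\end{proof}

We close by locating the step at which the Gaussian escapes the maximum principle.

\begin{ex}
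For the covariance matrix of Example \ref{ex:Five}, the conditional distributions in Section \ref{sec:Maximum} are normal. Writing $\mathcal{N}(\text{mean},\text{variance})$, they are
\begin{gather*}
\pi_x=\mathcal{N}(x,2),\qquad
P_z(x,\cdot)=\mathcal{N}\left(2x-\tfrac z2,\tfrac54\right),\\
Q_z(w,\cdot)=\mathcal{N}\left(\tfrac w2+\tfrac z4,\tfrac{19}{16}\right).
\end{gather*}
Applying $P_z$, then the channel, then $Q_z$ yields mean $x$ and variance $\frac14(\frac54+2)+\frac{19}{16}=2$. So Lemma \ref{lem:Factor} and the inequality \eqref{eq:Submean} remain true, with integrals in place of sums. However, $P_z$ doubles the distance between the means of two inputs, and this compensates for the noise added by the two kernels. The function $d(x,x')$ increases strictly with $|x-x'|$ and has no maximum, so the extremal pair used in the proof of Proposition \ref{prop:Maximum} does not exist.
\end{ex}

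\end{document}
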